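# The Complexity of Approaching Capacity in the Presence of ISI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the capacity of binary-input Gaussian ISI channels can be approached with a complexity polynomial in the channel memory. We show that approximating the capacity to within an absolute constant is NP-hard, even when the impulse response has at most unit energy. Hence, unless P = NP, no polynomial-time method designs near-capacity codes for all such channels. If the impulse response is instead bounded in $\ell_p$ for some $p<2$, any fixed gap to capacity is achievable with design, encoding and decoding costs per symbol that do not depend on the memory.

## I. Introduction

The standard tools for a binary-input channel with intersymbol interference (ISI) of memory $\mu$ operate on a trellis with $2^\mu$ states. This is true of BCJR detection [1], of the optimization of Markov inputs [2], of multistage code designs [3], and of the characterization of the low-rate Shannon limit [4].

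Taghavi and Siegel [5] replaced the trellis by a graph of polynomial size, on which equalization and decoding are performed jointly. Their method performs well on some channels and fails on others at every SNR. Mietzner *et al.* [6] studied reduced-complexity receivers for sparse channels, and Plabst *et al.* [7] obtained high rates on long-memory channels numerically, using neural equalizers. These works leave open whether some method of polynomial complexity approaches capacity on every ISI channel.

The hardness results that we know of do not answer this question. Ordentlich and Roth [8] proved that two-dimensional maximum-likelihood detection is NP-hard, but their result concerns exact detection on worst-case outputs. Elkouss and Pérez-García [9] proved that capacity is uncomputable for general finite-state channels, which can simulate automata. For translation-invariant spin systems, the results of [10]–[12] require an accuracy per site that tends to zero.

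In this work, we prove that it is NP-hard to approximate the capacity of a scalar, linear, time-invariant channel with binary inputs and white Gaussian noise. The accuracy is an absolute constant, and the energy of the taps is at most one. We also show that the exponent 2 in the energy constraint is the exact boundary. For channels bounded in $\ell_p$ with $p<2$, we construct near-capacity codes whose cost per symbol is independent of $\mu$. This class includes all channels of bounded peak gain, and all channels with a bounded number of bounded taps at arbitrary delays.

The main obstacle to a hardness proof is that a deterministic signal conveys no information. The transmitter is therefore never rewarded for sending a satisfying assignment. We hide the assignment in ratios of random signals and check it by constraints on their spectra. If the formula is satisfiable, the constraints can be met by an input with enough randomness to carry information. Otherwise, every input that nearly meets them is correlated with one of a few low-dimensional subspaces, and so wastes part of its energy.

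Section II gives the channel model and a perturbation bound. Section III treats the case $p<2$. Section IV proves the hardness result, and Section V concludes.

## II. Formulation of the Problem

### A. Channel Model

The channel is
$$Y_t=\sum_{i=0}^{\mu}h_iX_{t-i}+Z_t,$$
where $X_t\in\{\pm1\}$ and the $Z_t$ are independent standard Gaussian variables. As in [5], a block of length $n$ is written $Y=H_nX+Z$, with $H_n$ an $n\times n$ lower triangular Toeplitz matrix. Information is measured in nats.

**Notation 1.** For an $n\times n$ matrix $H$, let $I_H(X)=I(X;HX+Z)$, and let $c(H)$ be the maximum of $I_H(X)/n$ over random $X\in\{\pm1\}^n$. The Euclidean norm of a real vector is $|\cdot|$, the Frobenius norm is $\|\cdot\|_F$, and $e(t)=\exp(2\pi\mathrm it)$.

By the chain rule, $nc(H_n)$ is superadditive. Thus the capacity is
$$C(h)=\lim_n c(H_n)=\sup_n c(H_n).\tag{1}$$
An algorithm receives $h$ as a list of $\mu+1$ rational numbers.

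### B. Perturbation of the Channel Matrix

**Lemma 1.** *If $\|H-H'\|_F^2\le\delta^2n$, then for every random $X\in\{\pm1\}^n$ and $0<\theta<1$,*
$$I_H(X)\le\frac{I_{H'}(X)}{1-\theta}+\frac{\delta n}{2\sqrt\theta}.$$

*Proof.* For any matrix $E$, let $\sigma_i$ be the singular values of $E(\mathbb EXX^T)^{1/2}$. The Gaussian upper bound gives
$$I_E(X)\le\tfrac12\sum\ln(1+\sigma_i^2)\le\tfrac12\sum\sigma_i\le\tfrac12\|E\|_F\sqrt n.\tag{2}$$
The output $HX+Z$ is the sum of $H'X+\sqrt{1-\theta}\,Z'$ and $(H-H')X+\sqrt\theta\,Z''$, which are conditionally independent given $X$. So $I_H(X)$ is at most the sum of their mutual informations with $X$. We bound the first by concavity in the SNR [14], and the second by (2). ∎

If both matrices have squared Frobenius norm at most $A^2n$ and $\delta\le1/2$, the choice $\theta=\delta$ gives
$$|I_H(X)-I_{H'}(X)|\le(A\delta+\sqrt\delta)n.\tag{3}$$
Suppose $\|h\|_2\le A$. We can apply (3) to $H_{mn}$ and the direct sum of $m$ copies of $H_n$, with $\delta=A\sqrt{\mu/n}$. It follows that $C(h)-c(H_n)\to0$ as $n/(\mu+1)\to\infty$, uniformly in such $h$.

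## III. Channels Bounded in $\ell_p$, $p<2$: Complexity Independent of Memory

In this section we count arithmetic operations. Implied constants depend on the accuracy and the norm bound, but not on $\mu$ or $n$.

### A. Decomposition of the Channel

We use the ball-growing method [15]. The use of such decompositions for inference on amenable graphs is also known; see [13].

**Lemma 2.** *Let $1\le p<2$ and $A,\delta>0$. There is a $K$ with the following property. Whenever $\|h\|_p\le A$, one can partition $\{1,\dots,n\}$ into tiles of size at most $K$, and set entries of $H_n$ to zero, so that the resulting matrix $H'$ is block diagonal on the tiles and $\|H_n-H'\|_F^2\le\delta^2n$. This takes $O(n+\mu)$ operations.*

*Proof.* Delete the taps of magnitude below $\tau$. Their energy is at most $\tau^{2-p}A^p$, which is at most $\delta^2/2$ for small $\tau$. At most $d=\lceil(A/\tau)^p\rceil$ taps remain. Join two positions if they differ by one of the remaining delays. In any induced subgraph, a ball $B_k$ of radius $k$ has at most $(2k+1)^d$ vertices.

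Choose a vertex and the least $k$ with $|B_{k+1}|\le(1+\eta)|B_k|$. This $k$ is bounded in terms of $d$ and $\eta$. Remove $B_k$ as a tile and repeat. At most $2d\eta n$ edges are cut in total, and each represents one entry of magnitude at most $A$. Take $\eta=\delta^2/(4dA^2)$. ∎

### B. Approaching Capacity

**Theorem 1.** *Let $1\le p<2$ and $A,\epsilon>0$. There is a $K$ such that the following hold for every $h$ with $\|h\|_p\le A$.*

1. *$C(h)$ can be computed to within $\epsilon$ in $O(\mu+1)$ operations.*
2. *For every $n\ge K(\mu+1)$, a randomized algorithm constructs a code of length $n$ and rate at least $C(h)-\epsilon$, with expected block error probability at most $\epsilon$. Construction, encoding and decoding each take $O(n)$ operations.*

*Proof.* Note that $\|h\|_2\le A$.

*1) Computing the capacity:* Let $n/(\mu+1)$ be a large constant, and apply Lemma 2 with a small $\delta_1$. By (3), $c(H')$ is close to $C(h)$. Moreover, $nc(H')$ is the sum of the capacities of the tiles, each of which is an optimization problem of bounded size.

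*2) Choosing the input:* We may assume $\epsilon<C(h)$. For the given $n$, apply Lemma 2 with $\delta_1$, obtaining tiles of size at most $K_1$. Use independent near-optimal inputs on the tiles. By concavity, we may take them symmetric under negation. For small $\delta_1$, the resulting $X'$ satisfies $I_{H_n}(X')\ge n(C(h)-\epsilon/8)$. It has mean zero and covariance at most $K_1I$.

Apply Lemma 2 again, with $\delta_2$ small compared with $1/K_1$, and call the new matrix $H''$. Let $X$ be independent across the new tiles, with the same marginal as $X'$ on each. This does not decrease the information across $H''$, and it preserves the covariance bound. Hence
$$I_{H''}(X)\ge n(C(h)-\epsilon/4),\qquad \mathbb E|V|^2\le K_1\delta_2^2n,\tag{4}$$
where $V=(H_n-H'')X$.

*3) The code:* Collect the new tiles into groups of sizes $n_g\in[n_0,3n_0]$, where $n_0$ is a large constant. Let $I_g$ be the information across $H''$ in group $g$. Give this group a random codebook, drawn from the law of $X$, that carries
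$$k_g=\lfloor(I_g-\epsilon n_g/4)_+/\ln2\rfloor$$
bits. For large $n_0$ we have $\sum k_g\ln2\ge n(C(h)-3\epsilon/4)$. Protect these bits by a binary outer code of rate at least $1-\epsilon/4$ that corrects a constant fraction of errors, with linear-time encoding and decoding [16]. The overall rate is at least $C(h)-\epsilon$.

In each group, decode to the codeword $x$ for which $H''x$ is nearest to the received vector. Let $\zeta=\epsilon/40$, and let $f$ be the density of $Y_0=H''X+Z$ on the group. Suppose that, on the group,
$$|Z|\le(1+\zeta)\sqrt{n_g},\quad |V|\le\zeta\sqrt{n_g},\quad -\ln f(Y_0)\ge I_g+\tfrac{n_g}2\ln(2\pi e)-\zeta n_g.\tag{5}$$
An error then requires another codeword $\tilde X$ with $|Y_0-H''\tilde X|\le(1+3\zeta)\sqrt{n_g}$. By Markov's inequality, each such event has probability at most
$$\exp\big((1+3\zeta)^2n_g/2\big)(2\pi)^{n_g/2}f(Y_0)\le\exp(-I_g+9\zeta n_g).$$
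Their union has probability at most $\exp(-\zeta n_g)$.

By Chebyshev's inequality, the first and third conditions in (5) fail with probability tending uniformly to zero as $n_0\to\infty$. By (4), the groups in which the second fails have expected total size at most $K_1\delta_2^2n/\zeta^2$. Choosing $\delta_2$ and then $n_0$, we make the expected fraction of wrong bits as small as we wish. Markov's inequality then bounds the failure probability of the outer code by $\epsilon$. ∎

## IV. Finite-Energy Channels: NP-Hardness

The following is our main result.

**Theorem 2.** *There are absolute constants $0<C_0<C_1$ and a polynomial-time algorithm that maps a 3-CNF formula $\varphi$ to an impulse response $h$ with $\|h\|_2\le1$, such that $C(h)\ge C_1$ if $\varphi$ is satisfiable, and $C(h)\le C_0$ otherwise.*

We prove it in four steps. We first express satisfiability as a test that reads shifted tables, and then as spectral constraints on several signals. Next we pack these signals into one binary signal on a finite abelian group. Finally, we convert a filter on that group into an ISI channel.

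### A. A Test Based on Shifts

We use three known results.

- **PCP theorem [17].** There is a $\gamma_1>0$ such that, after a polynomial-time reduction, either $\varphi$ is satisfiable or every assignment violates at least a fraction $\gamma_1$ of its clauses.
- **Proofs of proximity [18], [19].** From a circuit, one can construct in polynomial time a nonadaptive verifier with polynomially many random strings. It reads a constant number of bits from the circuit's input and from a proof of polynomial length. Every input accepted by the circuit has a proof that always passes. An input at relative distance at least $1/24$ from all accepted inputs is rejected with probability at least $1/2$, whatever the proof.
- **Matching vectors [20].** There are explicit vectors $u_1,\dots,u_\ell\in\{0,1\}^{k'}$, with $k'=\ell^{o(1)}$, such that $u_a\cdot u_{a'}\equiv0\pmod6$ exactly when $a=a'$.

Following [21], associate with $x\in\{0,1\}^\ell$ the function $E_x(\rho')=\sum_ax_a3^{u_a\cdot\rho'}$ from $\mathbb Z_6^{k'}$ to $\mathbb F_7$. Since 3 has order 6 in $\mathbb F_7^*$, for every $\rho'$ we have
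$$x_a=1\iff\sum_{s=0}^5E_x(\rho'+su_a)\ne0.\tag{6}$$

**Lemma 3.** *There are constants $q$ and $\gamma_0>0$ with the following property. For any fixed $\eta>0$ and $N_0$, one can compute from $\varphi$, in polynomial time, a prime $N\ge N_0$, functions $t_1,\dots,t_q:\mathbb Z_N^2\to\mathbb Z_N$, and predicates $\psi_z$ on $\mathbb F_7^{2q}$, indexed by $z=(z_1,z_2)\in\mathbb Z_N^2$. Say that tables $W:\mathbb Z_N\to\mathbb F_7$ and $P:\mathbb Z_N^2\to\mathbb F_7$ pass at $(z,r)$ if $\psi_z$ holds on*
$$\big(W(r+t_l(z)),\ P(z_1,r+t_l(z))\big)_{l\le q}.$$
*If $\varphi$ is satisfiable, some tables pass on at least a fraction $1-\eta$ of the pairs $(z,r)$. Otherwise, all tables fail on at least a fraction $\gamma_0$.*

*Proof.* Apply the PCP theorem, and let $m$ be the number of variables, which we may assume large. Take a prime field $\mathbb F$ of size $\Theta(\log^3m)$, a subset $S$ of size $\lceil\log m\rceil$, and $k=\lceil\log m/\log|S|\rceil$. Identify variable $i$ with a point $p_i\in S^k$. Every assignment extends to a polynomial on $\mathbb F^k$ of total degree at most $k|S|\le(|\mathbb F|-1)/2$.

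For a univariate polynomial $g$ of degree at most $(|\mathbb F|-1)/2$, concatenate the Hadamard encodings of the values $g(\lambda)$, $\lambda\ne0$. This defines a binary code of relative distance at least $1/4$. Call the codeword *true* if $g(0)\ne0$, and write $\lambda_a$ for the field element to which position $a$ belongs. For each clause, a circuit of polylogarithmic size checks that three words are codewords whose truth values satisfy the clause. Take its proximity verifier, and let $\ell=(\log m)^{O(1)}$ bound the lengths of all words and proofs.

Let $b=\lceil4(k+k')|\mathbb F|/\eta\rceil$. For a vector $y$ of $k+k'$ digits, let $[y]$ be the integer with these digits in base $b$. Since $k'=(\log m)^{o(1)}$, the number $b^{k+k'}$ is polynomial in $m$. Choose a polynomially bounded prime $N$ exceeding $N_0$, $4b^{k+k'}/\eta$, the number of clauses, and the number of random strings.

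By reduction modulo these last two numbers, $z_1$ selects a clause and $z_2$ selects a random string. The predicate $\psi_z$ runs the verifier, answering each query from six table entries:

- for bit $a$ of the word of variable $i$, it reads $W$ at $r+[(p_i/\lambda_a,\,su_a)]$, $0\le s\le5$;
- for bit $a$ of the proof, it reads $P(z_1,\cdot)$ at $r+[(0,\,su_a)]$, $0\le s\le5$.

The answer is 1 if the six entries have a nonzero sum, and 0 otherwise.

*1) Satisfiable case:* Let $f$ be the polynomial extending a satisfying assignment. For $\rho\in\mathbb F^k$, let $T_\rho$ be the codeword of $\lambda\mapsto f(\lambda\rho)$. Then bit $a$ of $T_{\rho+p_i/\lambda_a}$ equals bit $a$ of the codeword of $\lambda\mapsto f(p_i+\lambda\rho)$, whose truth value is that of variable $i$. Let $\pi_{z_1,\rho}$ be a valid proof for the three such codewords of clause $z_1$.

Obtain $(\rho,\rho')$ by reducing the lowest $k+k'$ digits of $r$ modulo $|\mathbb F|$ and 6, respectively. Put
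$$W(r)=E_{T_\rho}(\rho'),\qquad P(z_1,r)=E_{\pi_{z_1,\rho}}(\rho').$$
For all but a fraction $\eta$ of the $r$, no shift causes a carry or wraps around modulo $N$. For these $r$, (6) shows that the tables pass.

*2) Unsatisfiable case:* Fix the tables and $r$. The answers define one word for each variable, independent of $z$, and one proof for each $z_1$, independent of $z_2$. Nearest codewords define an assignment. If it violates a clause, the three words of that clause are at relative distance at least $1/24$ from every accepted triple. Each clause and each random string is selected with at least half its uniform probability. So we may take $\gamma_0=\gamma_1/8$. ∎

### B. Spectral Constraints

Let $R\ge2$ be an integer, and let $G=\mathbb Z_N^5\times\mathbb Z_R^2$, with points $u=(z_1,z_2,r,v,w,j_1,j_2)$.

**Notation 2.** A *filter* is a linear operator that commutes with translations. For a set $\Omega$ of characters, $\mathcal V(\Omega)$ is the space of functions with spectrum in $\Omega$. A *track* is a function $x:G\to\mathbb C^\nu$, and operators act on each of its $\nu$ components. For a track, $|x(u)|$ is the root mean square of the components. The norm $\|\cdot\|$ of a function on a group is its root mean square over the group. A *mask* is a function from $G$ to the unit circle.

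A *direction* is the unit vector of $j_1$ or $j_2$, or a nonzero 0–1 vector supported on the first five coordinates. For a direction $g$ of the first kind, let $\Omega_g$ consist of the characters trivial on $g$. For one of the second kind, let it consist of the characters with $\chi(g)=e(b/N)$, where $b^2\bmod N$ lies in $[0,N/R)$. In both cases, $\Omega_g$ is invariant under the characters trivial on $g$. For $N\ge N_0(R)$,
$$|\Omega_g|\ge\frac{|G|}{2R},\qquad |\Omega_g\cap\chi\Omega_g|\le\frac{2|G|}{R^2}\quad\text{if }\chi(g)\ne1.\tag{7}$$
For the first kind this is immediate. For the second, Gauss sums show that $(b^2/N,(b+a)^2/N)$ becomes equidistributed modulo 1, uniformly in $a\ne0$.

We now build a system of tracks $x_1,\dots,x_d$. Each track has a set $\Omega_a$ of allowed characters, unrestricted unless stated otherwise. The system also has pointwise relations among tracks and masks. These always include $|x_a|\le2$, and also $|x_a|\ge1/2$ for the tracks called *sources*. Fix a small absolute constant $\zeta$, and let $T=\lceil2\pi/\zeta\rceil$. The building blocks are as follows.

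1. *Filtering.* To express $x'=Fx$ for a unitary filter $F$, partition the characters according to the nearest $T$th root of unity $e(\tau/T)$ to the frequency response of $F$. Add one track $y_\tau$ restricted to each class. Impose $x=\sum y_\tau$ and $|x'-\sum e(\tau/T)y_\tau|\le\zeta$. With intermediate tracks, we can apply any bounded product $U$ of unitary filters and masks.
2. *Transport of a mask $m$ to a mask $m'$ by $U$.* Add a source $x$, and impose $U(mx)=m'\cdot Ux$.
3. *Invariance of $m\bar\chi$ along $g$, for a character $\chi$.* Add a source $y$ restricted to $\Omega_g$, and the track $my$ restricted to $\chi\Omega_g$. Every function tested for invariance is also tested along $j_1$ and $j_2$.
4. *Alignment.* For each of the seven coordinate directions $g$, add a source $y$, followed immediately by the tracks $y$ and $\mathrm iy$. All three are restricted to $\Omega_g$.

For each $i\in\{1,2\}$, introduce masks $c,c',c_1,c_2,c_3$ with $c=c_1c_2c_3$. Transport $c$ to $c'$ by the unit shift in $z_i$. Test the invariance of

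- $c$ along all coordinates except $z_i$;
- $c_1,c_2,c_3$ along the directions with supports $\{z_i\}$, $\{z_i,v\}$, $\{z_i,w\}$, respectively;
- $c'\bar c\,e(-2z_i/N)$ along all coordinates.

The intended value of $c$ is the chirp $e(z_i^2/N)$. Let $A_i$ be the unitary filter that convolves along $z_i$ with $e(-z_i^2/N)/\sqrt N$. If $c$ is a unimodular multiple of the chirp, completing the square shows that $A_icA_i$ has kernel $e(2z_iz_i'/N)/\sqrt N$, up to a unimodular constant (compare [23]). The product $\mathcal F$ of these two operators is then a Fourier transform in $z$. Consequently, any operator that applies a $z$-dependent unitary filter in $r$ equals $\mathcal FF\mathcal F^{-1}$ for a unitary filter $F$.

Finally, introduce masks $W,P,W_l,P_l$ $(l\le q)$, whose values are seventh roots of unity, identified with $\mathbb F_7$. Test $W$ along all coordinates except $r$, and $P$ along all except $z_1$ and $r$. Transport $W$ to $W_l$, and $P$ to $P_l$, by the product $\mathcal FF\mathcal F^{-1}$ representing the shift $r\mapsto r+t_l(z)$.

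Name the predicates on $\mathbb F_7^{2q}$ by distinct roots of unity, and introduce a mask $\Psi$ taking these values. Add a source $x$ with $Ux=\Psi x$, where $U=\mathcal FF\mathcal F^{-1}$ represents multiplication by the name of $\psi_z$. Require that the predicate named by $\Psi$ hold on $(W_l,P_l)_{l\le q}$.

**Definition 1.** The set $\Sigma\subset(\mathbb C^\nu)^d$ consists of the track values for which some mask values satisfy all the pointwise relations. The set $\Sigma^*$ consists of all $(\theta^a\xi_a)_{a\le d}$ and $(\theta^a\bar\xi_a)_{a\le d}$, with $\xi\in\Sigma$ and $|\theta|=1$.

The number $d$ is an absolute constant, and $\Sigma$ depends only on $\nu$. The formula, $N$ and $R$ enter only through $G$ and the sets $\Omega_a$. Multiplying one component of every track by a common phase preserves $\Sigma$. In particular, $\Sigma=-\Sigma$.

**Lemma 4.** *There are absolute constants $\gamma>0$ and $K$ for which the following hold.*

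*(a) If $\varphi$ is satisfiable, there are centered, jointly Gaussian tracks $\xi_a\in\mathcal V(\Omega_a)$. Their entries have variance at most 1, and their joint covariance matrix has norm at most $2dR$. For uniform $u$, we have $\xi(u)\in\Sigma$ with probability at least $1-2\eta$, provided $\nu\ge\nu_0(\eta)$.*

*(b) If $\varphi$ is unsatisfiable, there is a family $\mathcal L$ of at most $\exp(K|G|/R^2)$ subspaces of $\mathbb C^G$, each of dimension at most $K|G|/R^2$, with the following property. Suppose $x:G\to\Sigma^*$, and each $x_a$ is within $\gamma$ of $\mathcal V(\Omega_a)$. Then some $x_a$ has a projection of norm at least $\gamma$ on a member of $\mathcal L$.*

*Proof.*

*1) Satisfiable case:* Use the tables of Lemma 3 and the intended chirps. With $a=z_i-v-w$, put
$$c_1=e((v+w)^2/N),\qquad c_2=e((a^2+2aw)/N),\qquad c_3=e(2av/N).$$
These have the required product and invariances. Let the sources, and their components, be independent circular Gaussian fields of variance 1 with flat spectra on their allowed sets. Compute all other tracks exactly. The spectral constraints hold, and (7) gives the covariance bound.

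Filters are applied only to white fields. Hence the entries of $x'-\sum e(\tau/T)y_\tau$ have variance at most $\zeta^2/4$. By the law of large numbers, all the norm inequalities hold with probability at least $1-\eta$ for large $\nu$. The predicate fails at no more than a fraction $\eta$ of the points. This proves (a).

*2) The family $\mathcal L$:* Let $\mathbb E_g$ denote averaging along $g$, and let $\Pi_g$ project onto $\mathcal V(\Omega_g)$. Consider any mask $m$ that is independent of $j_1,j_2$ and whose values are $\lceil1/\gamma\rceil$th roots of unity. There are $\lceil1/\gamma\rceil^{|G|/R^2}$ such masks. For $f=m-\mathbb E_gm$, (7) gives
$$\|\Pi_gf\Pi_g\|_F^2=\sum_{\chi(g)\ne1}|\hat f(\chi)|^2\,|\Omega_g\cap\chi\Omega_g|\le2|G|/R^2.$$
Thus the right singular vectors of $\Pi_gf\Pi_g$ with singular values at least $\gamma$ span a space of dimension at most $2|G|/(\gamma R)^2$. Let $\mathcal L$ consist of these spaces, for all $m$ and $g$, and of their images under $y(u)\mapsto\bar y(-u)$.

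Suppose $x$ contradicts (b). Below, $o(1)$ denotes a quantity, or a function with norm, tending to zero with $\gamma$, uniformly in $\nu,R,N$ and $\varphi$.

*3) The invariance tests:* Let $m$ be a mask and $1/2\le|y|\le2$. Suppose $y$ and $my$ are within $o(1)$ of $\mathcal V(\Omega_g)$, and put $f=m-\mathbb E_gm$. Multiplication by $\mathbb E_gm$ commutes with $\Pi_g$, so
$$fy=\Pi_gf\Pi_gy+o(1).\tag{8}$$
For the directions $j_1$ and $j_2$ we have $\Pi_gf\Pi_g=0$, and hence $\|f\|=o(1)$.

A mask tested along both $j_1$ and $j_2$ is therefore within $o(1)$ of one of the masks in step 2. We may substitute that mask in (8). If all projections of $y$ on members of $\mathcal L$ are $o(1)$, the right side of (8) is $o(1)$. So $\|f\|=o(1)$ for the other tested directions as well. The averaging operators commute, so $m$ is within $o(1)$ of a function invariant along all its tested directions. By rounding, we may take this function to have the values allowed for $m$.

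*4) Alignment:* Write $x_a(u)=\theta(u)^a\xi_a(u)$ or $x_a(u)=\theta(u)^a\bar\xi_a(u)$, with $\xi(u)\in\Sigma$. In each alignment triple, the second and third tracks are $\theta$ and $\pm\mathrm i\theta^2$ times the first. The sign records whether conjugation occurs at $u$. By step 3, both ratios are within $o(1)$ of constants. Thus $\theta$ is nearly constant, and the same alternative holds at all but a fraction $o(1)$ of the points.

If that alternative is conjugation, replace $\xi(u)$ by $\xi(-u)$. The map $y(u)\mapsto\bar y(-u)$ preserves every $\mathcal V(\Omega)$, as well as $\mathcal L$. In either case, we obtain $\xi:G\to\Sigma$ whose tracks are within $o(1)$ of their allowed spaces and have projections $o(1)$ on all members of $\mathcal L$. Fix masks witnessing $\xi(u)\in\Sigma$.

Step 3 now applies to every invariance test, and every filtering block gives $\|x'-Fx\|\le2\zeta+o(1)$. Consider a transport test in which $U$ represents composition with a permutation $\pi$. Since its source is at least $1/2$ everywhere, the test gives
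$$\|m'-m\circ\pi\|=O(\zeta)+o(1).\tag{9}$$

*5) The chirps:* Up to $o(1)$, the mask $c$ is a function of $z_i=a+v+w$. In the variables $(a,v,w)$, the masks $c_1,c_2,c_3$ are independent of $a,v,w$, respectively, again up to $o(1)$. Three applications of the Cauchy–Schwarz inequality to the mean of $\bar cc_1c_2c_3$ show that the Gowers norm $\|c\|_{U^3(\mathbb Z_N)}$ is $1-o(1)$.

By [22, Theorem 1.1], a function bounded by 1 with $U^3$ norm $1-o(1)$ is within $o(1)$ of a quadratic phase, uniformly in the group. So $c$ is within $o(1)$ of a unimodular multiple of $e((\alpha z_i^2+\beta z_i)/N)$, with $\alpha,\beta\in\mathbb Z_N$.

By (9), $c'\bar c$ is within $O(\zeta)+o(1)$ of a multiple of $e(2\alpha z_i/N)$. It is also within $o(1)$ of a multiple of $e(2z_i/N)$. Distinct characters are orthogonal, so $\alpha=1$ for small $\zeta$. After translating all tracks and masks in $z$, we may assume $\beta=0$ for both $i$.

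*6) The tables:* Replacing each $c$ by its ideal value changes each relation by $o(1)$, since the tracks are bounded. Hence (9) applies to all $W_l$ and $P_l$. Similarly, $\Psi$ is within $O(\zeta)+o(1)$ of the name of $\psi_z$. Also, $W$ and $P$ are within $o(1)$ of tables $W(r)$ and $P(z_1,r)$.

All these masks take values in fixed finite sets. The tables therefore pass on all but a fraction $O(\zeta^2)+o(1)$ of the pairs $(z,r)$. The implied constant depends only on $q$. Choosing $\zeta$ and then $\gamma$ small contradicts Lemma 3. ∎

### C. Reduction to a Single Binary Signal

A scalar filter cannot distinguish tracks by their positions. The next lemma imposes arbitrary linear equations on a block of bits, up to a shift and a reflection. This ambiguity is the reason for introducing $\Sigma^*$. Sets with distinct differences were used to embed graphs in circulants in [24]; here the signal must select such a set by itself.

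**Lemma 5.** *Let $\Gamma$ be a finite abelian group, $E$ an integer matrix, and $\mathcal C=\{b\in\{\pm1\}^\Gamma:Eb=0\}$. There are a group $\mathbb K=\mathbb Z_2\times\Gamma\times\mathbb Z_Q$ and a translation-invariant quadratic form $\Lambda$, taking nonnegative integer values on $\{\pm1\}^{\mathbb K}$, with the following properties. Put*
$$b(x)_a=\tfrac12\sum_y\big(x(0,a,y)-x(1,a,y)\big).$$

*(a) If $x\in\{\pm1\}^{\mathbb K}$ and $\Lambda(x)=0$, then $b(x)$ is a translate of an element of $\mathcal C$ or of its reflection.*

*(b) There are a vector $x_0$ and a linear map $J$ such that, for $b\in\mathcal C$, both vectors $x=\pm x_0+Jb$ lie in $\{\pm1\}^{\mathbb K}$ and satisfy $\Lambda(x)=0$ and $b(x)=b$.*

*Proof.* Let $x^\pm=(x(0,\cdot)\pm x(1,\cdot))/2$. At each point of $\Gamma\times\mathbb Z_Q$, one of these is zero and the other is $\pm1$. Let $s_a=(a,\theta_a)$, where the $\theta_a$ are distinct positive powers of 6, and let $Q>10\max\theta_a$ be odd. Write $S=\{s_a\}$. A sum of three elements of $S$ determines its terms.

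Put $\phi(a,y)=x^+(a,y)+x^+(a,y+1)$, and define
$$\begin{aligned}
\Lambda_1&=\sum_t\phi(t)^2+\sum_tx^-(t)^2-3|\Gamma|,\\
\Lambda_2&=2|\Gamma|(|\Gamma|-1)-\sum_{a\ne a'}\sum_t\phi(t)\phi(t+s_a-s_{a'}),\\
\Lambda_3&=\operatorname{tr}E^TE+\sum_{a\ne a'}(E^TE)_{aa'}\sum_tx^-(t)x^-(t+s_a-s_{a'}).
\end{aligned}$$

Each odd cycle $\{a\}\times\mathbb Z_Q$ contributes at least 3 to the sums in $\Lambda_1$. Equality holds exactly when $x^+$ has one zero on the cycle and alternates elsewhere. In that case $\phi$ equals $\varepsilon\in\{\pm1\}$ at the zero, $-\varepsilon$ just before it, and 0 elsewhere.

Suppose $\Lambda_1=0$, and let $S'$ be the set of zeros. The $\theta_a$ are multiples of 3, so each ordered pair of distinct zeros contributes at most 2 to the sum in $\Lambda_2$. It contributes 2 exactly when the two signs agree and the difference lies in $S-S$. Thus $\Lambda_2\ge0$, with equality exactly when all signs agree and $S'-S'\subset S-S$.

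Suppose also that $\Lambda_2=0$, and fix $t_0\in S'$. The other elements of $S'$ have the form $t_0+s_a-s_{a'}$. By uniqueness of triple sums, any two of the pairs $(a,a')$ share their first or their second entry. Hence they all share the first, or they all share the second. So $S'$ is a translate of $S$ or of $-S$. Since nonzero differences in $S$ are distinct, $\Lambda_3=|Eb|^2$, where $b$ lists $x^-$ on $S'$ in the corresponding order.

Take $\Lambda=M^2\Lambda_1+M\Lambda_2+\Lambda_3$ for a large integer $M$, writing the constant term as a multiple of $|x|^2$. This proves (a). For (b), let $x^+$ be either alternating pattern with zero set $S$ and equal signs, and place $b$ on $S$ as $x^-$. ∎

**Lemma 6.** *There are absolute constants $0<\sigma<1/10$ and $K$ with the following property. For each fixed $R$, one can construct from $\varphi$, in polynomial time, a product $\mathbb G$ of 11 cyclic groups and a real filter $B$ on $\mathbb G$, of operator norm at most 2, such that:*

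*(a) If $\varphi$ is satisfiable, some random $X\in\{\pm1\}^{\mathbb G}$ satisfies*
$$\mathbb E\|BX\|^2\ge1-2\sigma,\qquad \mathbb E\exp(a\cdot X)\le\exp(KR|a|^2)\quad\text{for all }a\in\mathbb R^{\mathbb G}.$$

*(b) If $\varphi$ is unsatisfiable, there is a set $\mathcal N$ with $\ln|\mathcal N|\le K|\mathbb G|/R^2$ such that every $x\in[-1,1]^{\mathbb G}$ satisfies $\|B(x-y)\|^2\le1-3\sigma$ for some $y\in\mathcal N$.*

*Proof.* All constants chosen in this proof are independent of $R$ and $\varphi$. We choose $\eta$ small in terms of $\gamma$ and $d$, then $\nu\ge\nu_0(\eta)$, and then a large integer $D$.

*1) Representing a track value by bits:* Give component $c\in\{0,\dots,\nu-1\}$ of track $a$ the frequency $f=a+cd$. For $b\in\{\pm1\}^{\mathbb Z_D}$, put
$$\Phi(b)_f=\frac{4d\nu}{D}\sum_\tau b_\tau e(-f\tau/D).$$
Let $\mathcal C_0=-\mathcal C_0$ be the set of $b$ for which $\Phi(b)$ is within $\eta$ of $\Sigma$.

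Given $\xi\in(\mathbb C^\nu)^d$, draw independent bits $b_\tau$ with means
$$(2d\nu)^{-1}\operatorname{Re}\sum_f\xi_fe(f\tau/D),$$
clipped to $[-1,1]$. If $\xi\in\Sigma$, no clipping occurs, $\mathbb E\Phi(b)=\xi$, and the variance tends to zero as $D\to\infty$. So $\Phi(b)$ is within $\eta$ of $\xi$ with probability at least $1-\eta$. Whenever $b\notin\mathcal C_0$, replace it by a uniform element of $\mathcal C_0$.

Introduce auxiliary bits $b_*$ and $b_\omega$, $\omega\in\mathcal C_0$, with the equations
$$\sum_\omega(b_*-b_\omega)=2b_*,\qquad \sum_\omega(b_*-b_\omega)\,\omega=2b.$$
They say that exactly one $b_\omega$ differs from $b_*$, and that $b=b_*\omega$. They are solvable exactly when $b\in\mathcal C_0$, and then $b_*$ is arbitrary.

Take $\Gamma=\mathbb Z_2\times\mathbb Z_{DD'}$ with $D'$ large. Store $b_\tau$ at both $(0,D'\tau)$ and $(1,D'\tau)$. At every other $\tau'$, require opposite bits at $(0,\tau')$ and $(1,\tau')$, and store the auxiliary bits there, padding with copies of $b_*$. These pairs cancel in the sum over $\mathbb Z_2$. Thus $\Phi(b)_f$ is a fixed multiple of the Fourier coefficient at $(0,f)$ of the word on $\Gamma$. A translation of $\Gamma$ multiplies this coefficient by $\theta^f$ for some phase $\theta$, and a reflection conjugates it.

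Apply Lemma 5 to these equations. We obtain $\mathbb K$, $\Lambda$, and a linear map from $\mathbb R^{\mathbb K}$ to $(\mathbb C^\nu)^d$, which we also call $\Phi$. It sends every binary zero of $\Lambda$ to within $\eta$ of $\Sigma^*$.

*2) The quadratic form:* Let $\mathbb G=\mathbb K\times G$. Applying $\Phi$ to each column $x(\cdot,u)$ gives tracks $(\Phi x)_a$. For a large constant $M_0$, put
$$\mathcal E(x)=\frac{M_0}{|G|}\sum_u\Lambda(x(\cdot,u))+\sum_a\operatorname{dist}\big((\Phi x)_a,\mathcal V(\Omega_a)\big)^2.$$
Translations of $\mathbb K$ multiply components of $\Phi x$ by phases, so $\mathcal E$ is translation invariant on $\mathbb G$. Write $\mathcal E(x)=K_0\langle x,Ax\rangle$, where the inner product is normalized, $K_0\ge1$ is a constant, and $A$ is a real symmetric filter of norm at most 1. Let $\beta=\gamma^2/(4K_0)$. For a small constant $\kappa\le\beta/4$, define
$$B=(I-\kappa A)^{1/2},\qquad\sigma=\kappa\beta/4.$$

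*3) Satisfiable case:* Take $\xi$ from Lemma 4(a). Independently for each $u$, round $\xi(u)$ as in step 1, choosing $b_*$ and the sign in Lemma 5(b) uniformly. The resulting $X$ has $\Lambda=0$ in every column.

At a uniform point, $\Phi X$ is within $\eta$ of $\xi$ except with probability $3\eta$. Both have fourth moments bounded in terms of $d$. Hence $\mathbb E\mathcal E(X)=O(\sqrt\eta)\le\gamma^2/8$ for small $\eta$, and $\mathbb E\|BX\|^2\ge1-2\sigma$.

The conditional mean of a column is an odd function of $\xi(u)$, with a constant Lipschitz bound. Therefore $\mathbb E[X\mid\xi]$ is a centered, $O(\sqrt R)$-Lipschitz function of a standard Gaussian vector. Given $\xi$, the columns are independent and have bounded size. Gaussian concentration and Hoeffding's lemma give the exponential bound in (a).

*4) Unsatisfiable case:* Let $x'$ be binary with $\langle x',Ax'\rangle\le\beta$, that is, $\mathcal E(x')\le\gamma^2/4$. At most a fraction $1/M_0$ of its columns have $\Lambda\ne0$. For $\eta\le\gamma/4$ and large $M_0$, the tracks $\Phi x'$ are within $\gamma/2$ of a $\Sigma^*$-valued function, to which Lemma 4(b) applies. So some component of $\Phi x'$ has a projection of norm at least $\gamma/2$ on a member of $\mathcal L$.

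Take the images of the members of $\mathcal L$ under the adjoints of the components of $\Phi$. Then $x'$ has a projection of norm at least a constant $\delta>0$ on one of these real subspaces. Let $\mathcal N$ consist of 0 and a $\delta/2$-net of the unit ball of each. We have $\ln|\mathcal N|=O(|\mathbb G|/R^2)$, and
$$\|x'-y\|^2\le1-3\delta^2/4\quad\text{for some }y\in\mathcal N.\tag{10}$$

Now let $x\in[-1,1]^{\mathbb G}$, let $x'$ be its sign vector, and put $\rho^2=1-\|x\|^2\ge\|x-x'\|^2$. There are three cases.

- If $\langle x',Ax'\rangle>\beta$, then $\|Bx\|^2\le1-\rho^2-\kappa\beta+2\kappa\rho\le1-\kappa\beta+\kappa^2\le1-3\sigma$.
- If $\rho^2\ge3\kappa$, then $\|Bx\|^2\le1-2\kappa\le1-3\sigma$.
- Otherwise, (10) gives $\|B(x-y)\|^2\le(1+\kappa)\big(\sqrt{1-3\delta^2/4}+\sqrt{3\kappa}\big)^2$, which is at most $1-3\sigma$ for small $\kappa$. ∎

### D. Construction of the ISI Channel

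The input in Lemma 6(a) uses its energy efficiently at SNR well below $1/R$. The set in Lemma 6(b) carries negligible information at SNR well above $1/R^2$. We operate between these two scales.

*Proof of Theorem 2.* Write $\mathbb G=\prod_{i=1}^k\mathbb Z_{n_i}$, with $k=11$. We choose large constants $M$, $R$ and $L$, in this order, with $M$ dividing $L$. Put
$$w=ML^2,\qquad s=L^{-k}R^{-3/2},\qquad n=w^k|\mathbb G|.$$
Consider inputs consisting of cells $x_m\in\{\pm1\}^{\mathbb G}$, $m\in\mathbb Z_w^k$. Define an $n\times n$ matrix $\bar H$ by
$$(\bar Hx)_m=\sqrt s\,B\bar x_m,\qquad \bar x_m=L^{-k}\sum_{l\in[0,L)^k}x_{m-l}.$$
Its operator norm is at most $2\sqrt s$.

*1) Satisfiable case:* Partition $\mathbb Z_w^k$ into cubes of side $ML$. Fill all the cells of each cube with one copy of the vector in Lemma 6(a), independently across cubes. Call this input $X$, and let $X'$ be an independent copy. With $Y=\bar HX+Z$,
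$$I_{\bar H}(X)=\tfrac12\mathbb E|\bar HX|^2-D(P_Y\|P_Z).$$
By Jensen's inequality,
$$D(P_Y\|P_Z)\le\ln\int\Big(\frac{dP_Y}{dP_Z}\Big)^2dP_Z=\ln\mathbb E\exp(\bar HX\cdot\bar HX').$$
The input satisfies the exponential bound of Lemma 6(a) with $KR(ML)^k$ in place of $KR$. Also, $|\bar H^T\bar HX'|^2\le16s^2n$. The divergence is therefore at most $16KR(ML)^ks^2n$.

For at least a fraction $1-k/M$ of the cells, the averaging window lies in one cube. Hence
$$\frac{2c(\bar H)}s\ge\Big(1-\frac kM\Big)(1-2\sigma)-\frac{32KM^k}{\sqrt R}.\tag{11}$$

*2) Unsatisfiable case:* Let $X$ have any distribution. Partition $\mathbb Z_w^k$ into cubes of side $L/M$. Within a cube, $\bar X_m$ differs from its value at a fixed corner by at most $2k/M$ in every entry. Apply Lemma 6(b) to each corner value, and let $\Theta$ be the list of the chosen elements of $\mathcal N$. The entropy of $\Theta$ is at most $nK(M/L)^k/R^2$.

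Given $\Theta$, the receiver can subtract the corresponding vector $\sqrt s\,By$ from each cell. The remaining information is at most half the expected residual signal energy. Thus
$$\frac{2c(\bar H)}s\le\Big(\sqrt{1-3\sigma}+\frac{4k}M\Big)^2+\frac{2KM^k}{\sqrt R}.\tag{12}$$
Choose $M$ and then $R$ so that the right side of (11) exceeds $1-2.2\sigma$, and that of (12) is below $1-2.8\sigma$. Neither choice depends on $L$.

*3) Passing to one dimension:* Let $g_0$ be the convolution kernel of $B$, so that $\sum g_0^2\le4$. On $\mathbb Z^k$, put $g(t)=\sqrt s\,L^{-k}g_0(t)$ for $t\in\prod[0,Ln_i)$, with $g_0$ extended periodically, and put $g=0$ elsewhere. Define
$$h_{\iota(t)}=g(t),\qquad \iota(t)=\sum_it_i\prod_{l<i}(wn_l),\qquad t\in\prod_i[0,wn_i).$$
Then $\mu<n$, and $\|h\|_2^2\le4sL^{-k}<1$.

Write $t_i=m_in_i+a_i$ with $0\le a_i<n_i$, and compare $\bar H$ with cyclic convolution by $g$ on $\prod\mathbb Z_{wn_i}$. For a given pair of offsets $a,a'$, the convolution sums over cell differences whose $i$th coordinate lies in $[0,L)$ or in $[1,L]$. This box and $[0,L)^k$ differ in at most $2kL^{k-1}$ cells. So each row of the difference has squared norm $O(sL^{-k-1})$.

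Next, cut $\mathbb Z$ into blocks of length $n$, and identify each block with $\prod[0,wn_i)$ through $\iota$. Convolution by $h$ agrees with the cyclic convolution on every row with all $t_i\ge Ln_i$. The other rows form a fraction at most $kL/w\le k/L$, and each differs by squared norm $O(sL^{-k})$.

Lemma 1 therefore applies, in both directions, to $H_{jn}$ and the direct sum of $j$ copies of $\bar H$, for every $j$, with
$$\delta=O\big(\sqrt{sL^{-k-1}}\big)=O\big(sR^{3/4}L^{-1/2}\big).$$
The direct sum has the same value of $c$ as $\bar H$. Take $\theta=\sigma/10$ and $L$ large, and let $j\to\infty$. We obtain
$$C(h)>\tfrac s2(1-2.35\sigma)\quad\text{or}\quad C(h)<\tfrac s2(1-2.65\sigma),$$
according as $\varphi$ is satisfiable or not.

The length $n$ is polynomial in the size of $\varphi$, and $g_0$ is computed by a Fourier transform. By Lemma 1, rounding the taps to $O(\log n)$ bits changes the capacity negligibly. The theorem follows with $C_1=\frac s2(1-2.4\sigma)$ and $C_0=\frac s2(1-2.6\sigma)$. ∎

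### E. Implications

**Corollary 1.** *Suppose P ≠ NP, and let $p\ge1$. The capacity of channels with $\|h\|_p\le1$ can be approximated to every fixed accuracy in polynomial time if and only if $p<2$. Under the exponential time hypothesis, there are $\epsilon,a>0$ such that, for $p\ge2$, accuracy $\epsilon$ cannot be attained in time $\exp(\mu^a)$ times a polynomial in the input length.*

*Proof.* Combine Theorems 1 and 2, using $\|h\|_p\le\|h\|_2$ for $p\ge2$. The last statement holds because $\mu$ is polynomial in the size of $\varphi$. ∎

**Corollary 2.** *There is an $\epsilon>0$ such that, unless P = NP, no polynomial-time algorithm produces, for every $h$ with $\|h\|_2\le1$, a code of length at least $1/\epsilon$, stated rate at least $C(h)-\epsilon$, and error probability at most $\epsilon$. This holds whatever the complexity of the decoder. For randomized algorithms, it holds unless NP ⊆ BPP.*

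*Proof.* By (1) and Fano's inequality, the rate of such a code is at most $C(h)+O(\epsilon)$. For small $\epsilon$, the rate distinguishes the two cases of Theorem 2. ∎

**Remark 1.** Corollary 2 concerns methods that take the channel as input. It does not exclude low-complexity codes that are found by an exponential search. Also, the gap $C_1-C_0$ given by our proof is very small, and the constants in Theorem 1 are very large.

## V. Conclusion

We showed that no polynomial-time method approximates the capacity of all finite-energy binary ISI channels, or designs near-capacity codes for them, unless P = NP. Under an $\ell_p$ bound with $p<2$, both tasks can be performed at a cost per symbol that is independent of the memory. The hardness comes from the optimization over the input distribution. Whether the information rate of independent, uniform inputs can be approached in polynomial time on every finite-energy channel remains open.
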